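\documentclass[11pt]{article}
\usepackage[a4paper,width=15cm,height=24cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dw}{d_{\mathrm W}}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\MI}{MI}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Approximating stationary distributions of Glauber dynamics without fast mixing, with applications to exponential random graphs}
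\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a vector of Bernoulli variables with weak pairwise influences is close in Wasserstein distance to an explicit mixture of product measures whose means nearly solve the mean field equation. The bound has explicit constants and assumes nothing about mixing or temperature. For dense exponential random graphs on $n$ vertices it has order $n^{3/2}$ at all parameter values. We deduce Erd\H{o}s--R\'enyi approximations that allow negative and critical parameters. We also show that the error in the Chatterjee--Diaconis formula for the logarithm of the normalising constant is always $O(n\log n)$, and that this order is attained.
\end{abstract}

\section{Introduction}

Mean field theory predicts that spins which interact weakly in pairs look independent once the phase of the system is known. \citet{RR} and \citet{BN} gave explicit forms of this prediction for systems whose Glauber dynamics mix quickly, so that there is only one phase. The results of \citet{Eldan}, \citet{EGa,EGb} and \citet{Austin} allow many phases. They require the gradient of the Hamiltonian to have low complexity, and for random graphs they give weaker rates.

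Theorem~\ref{thm:main} below has an error of the order obtained by Reinert and Ross in their applications, and needs neither fast mixing nor low complexity. We state it first, and then give its consequences for Ising models and for exponential random graphs (Theorems~\ref{thm:all}, \ref{thm:free} and~\ref{thm:er}).

Let $X\in\{0,1\}^N$ have the distribution
\[
\PP(X=x)=\kappa^{-1}e^{L(x)},\qquad L:\{0,1\}^N\to\RR .
\]
Write $x^{(s,1)}$ and $x^{(s,0)}$ for $x$ with coordinate $s$ set to $1$ and to $0$. Let $\Delta_sf(x):=f(x^{(s,1)})-f(x^{(s,0)})$, and let $\|\cdot\|$ be the supremum norm. The Wasserstein distance for the Hamming metric is
\[
\dw(X,X'):=\sup\{|\E h(X)-\E h(X')|:\ \|\Delta_sh\|\le1\text{ for all }s\}.
\]
For $y\in[0,1]^N$, let $\pi_y$ be the product measure on $\{0,1\}^N$ with mean $y$. We extend a function $f$ on $\{0,1\}^N$ to $[0,1]^N$ by $f(y):=\int f\,d\pi_y$. The extension is affine in each coordinate, has the same supremum norm, and has partial derivatives $\Delta_sf$. With $\sigma(t):=e^t/(1+e^t)$, define
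\[
g_s(y):=\Delta_sL(y),\qquad q_s(y):=\sigma(g_s(y)),\qquad y\in[0,1]^N.
\]
(Thus $q_s$, unlike $g_s$, need not be affine in each coordinate.) The \emph{mean field equation} is $y=q(y)$. The number $q_s(X)$ is the conditional probability that $X_s=1$ given the other coordinates $X_{-s}$. Finally, set
\[
R_{rs}:=\tfrac14\|\Delta_r\Delta_sL\|,\qquad b_s:=\Big(\sum_rR_{rs}^2\Big)^{1/2}.
\]
The matrix $R$ is symmetric with zero diagonal. Since $\sigma$ is $\frac14$-Lipschitz,
\begin{equation}\label{eq:lip}
|q_r(y)-q_r(z)|\le\sum_sR_{rs}|y_s-z_s| .
\end{equation}

\begin{theorem}\label{thm:main}
Let $L$ be arbitrary, let $Q:=q(X)$, and given $X$ let $Y$ have distribution $\pi_Q$. For every $h:\{0,1\}^N\to\RR$,
\begin{equation}\label{eq:main}
|\E h(X)-\E h(Y)|\le\sum_{s=1}^N\|\Delta_sh\|\,(2b+Rb)_s ,
\end{equation}
and for every $s$,
\begin{equation}\label{eq:fixed}
\big(\E(Q_s-q_s(Q))^2\big)^{1/2}\le\tfrac12(b+Rb)_s .
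\end{equation}
\end{theorem}

The vector $Y$ results from making all $N$ Glauber updates simultaneously. The two bounds should be read together: by \eqref{eq:main} the law of $X$ is close to a mixture of product measures, and by \eqref{eq:fixed} the components nearly solve the mean field equation.

\begin{remark}
Let $p=q(p)$ and $Z\sim\pi_p$. \citet[Theorem~1.1]{RR} assume that a Glauber step contracts the Hamming distance by a factor $1-\rho$, and prove
\[
\dw(X,Z)\le\frac1{4N\rho}\sum_s\E|g_s(Z)-g_s(p)| .
\]
By the Efron--Stein inequality, the $s$th summand is at most $2b_s$. Their Theorem~2.1 assumes instead that a matrix dominating the influences, such as $R$, has operator norm less than one. Its proof in effect sums the series $\mathrm{Id}+R+R^2+\cdots$. Only the first two terms appear in \eqref{eq:main}, so convergence is not needed.

If the series does converge, then \eqref{eq:lip} and \eqref{eq:fixed} give $\E|Q-p|\le\frac12(\mathrm{Id}-R)^{-1}(b+Rb)$ coordinatewise. We then recover an approximation by the single measure $\pi_p$, although not with the constants of Reinert and Ross. In general a mixture is unavoidable, as the low temperature Curie--Weiss model shows.
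\end{remark}

\begin{remark}
The factor $2$ in \eqref{eq:main} cannot be replaced by a number below $1/4$. Take $N=2$, $h(x)=(2x_1-1)(2x_2-1)$ and $L=\beta h$, and let $\beta\downarrow0$. The left side of \eqref{eq:main} is $\tanh\beta-\tanh^3\beta$, and the right side is $8\beta+4\beta^2$.
\end{remark}

\subsection{Ising models}

Take a graph on $[N]:=\{1,\dots,N\}$ with edge set $E$ and maximum degree $d$, and let
\[
L(x)=\frac\beta d\sum_{\{s,t\}\in E}J_{st}(2x_s-1)(2x_t-1)+\sum_s\theta_sx_s,
\]
where $\beta\ge0$, $|J_{st}|\le1$ and $\theta_s\in\RR$. Each row of $R$ has at most $d$ nonzero entries, none larger than $\beta/d$. Hence $b_s\le\beta/\sqrt d$ and $(Rb)_s\le\beta^2/\sqrt d$, and Theorem~\ref{thm:main} gives
\[
\dw(X,Y)\le\beta(2+\beta)\frac N{\sqrt d}.
\]
On the complete graph this is $O(\sqrt N)$, the order found by \citet{RR} at high temperature. Here it also holds at and below the critical temperature.

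\subsection{Exponential random graph models}

Let $N=\binom n2$, and identify $\{0,1\}^N$ with the set of simple graphs on $[n]$. Write $\inj(H,x)$ for the number of injective homomorphisms from $H$ to $x$, and $\bar y$ for the average of the coordinates of a vector $y$.

\begin{definition}\label{def:ergm}
Fix real numbers $\beta_1,\dots,\beta_k$ and simple graphs $H_1,\dots,H_k$ without isolated vertices. Let $H_\ell$ have $v_\ell$ vertices and $e_\ell$ edges, with $e_1=1$ and $e_\ell\ge2$ for $\ell\ge2$. The exponential random graph model (ERGM) is given by
\[
L(x)=\sum_{\ell=1}^k\beta_{\ell,n}\,n^{2-v_\ell}\inj(H_\ell,x),\qquad\text{where }\beta_{\ell,n}=\beta_\ell+O(1/n).
\]
We denote its normalising constant by $\kappa_n$.
\end{definition}

The $O(1/n)$ terms accommodate the normalisation of \citet{RR}. After adding quotients of the $H_\ell$ to the list, they also accommodate the homomorphism densities used by \citet{CDi} and \citet{Win}. Below, $C$ and $c$ are positive constants that do not depend on $n$, and statements involving them are for large $n$.

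A graphon is a symmetric measurable function $W:[0,1]^2\to[0,1]$, and $t(H,W)$ is the homomorphism density of $H$ in $W$. With $I(u):=u\log u+(1-u)\log(1-u)$, the mean field functional and its limit are
\begin{equation}\label{eq:F}
F(y):=L(y)-\sum_sI(y_s),\qquad
\Psi(W):=\sum_\ell\beta_\ell\,t(H_\ell,W)-\frac12\iint I(W).
\end{equation}
Let $\Psi^*:=\max\Psi$. Our first two ERGM results place no restriction on $\beta$. In particular they cover the phases in which the maximisers of $\Psi$ are not constant.

\begin{theorem}\label{thm:all}
Let $X$ follow any ERGM, let $Q$ and $Y$ be as in Theorem~\ref{thm:main}, and set $\gamma:=\frac12\sum_\ell|\beta_{\ell,n}|e_\ell(e_\ell-1)$. Then
\[
\dw(X,Y)\le\binom n2\frac{\gamma(2+\gamma)}{\sqrt{2n}},\qquad
\E(Q_s-q_s(Q))^2\le\frac{\gamma^2(1+\gamma)^2}{8n}\quad\text{for all }s.
\]
\end{theorem}

\begin{theorem}\label{thm:free}
For any ERGM,
\begin{equation}\label{eq:free}
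-Cn\le\log\kappa_n-n^2\Psi^*\le Cn\log n,
\end{equation}
and $\E[\max F-F(Q)]\le Cn\log n$. There is an ERGM, with every $H_\ell$ a tree, for which $\log\kappa_n-n^2\Psi^*\ge\frac14n\log n-Cn$.
\end{theorem}

We turn to approximation by the Erd\H{o}s--R\'enyi graph $Z_p$ with edge probability $p$. The model is called \emph{replica symmetric} if all maximisers of $\Psi$ are constant. Their values then form a finite set $U\subset(0,1)$ of fixed points of
\[
\varphi(u):=\sigma(2\Phi(u)),\qquad\text{where }\Phi(u):=\sum_\ell\beta_\ell e_\ell u^{e_\ell-1}.
\]
Fix $a\in U$. Let $W_x$ be the step graphon of $x$, let $\|\cdot\|_\square$ be the cut norm, and put $\cE_\eta:=\{x:\|W_x-a\|_\square<\eta\}$. Fix $\eta_0>0$ no larger than half the distance from $a$ to $U\setminus\{a\}$. The \emph{phase} $X^a$ is $X$ conditioned on $\cE_{\eta_0}$. If $U=\{a\}$ we may take $\eta_0=\infty$, and then $X^a=X$.

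We need a condition saying that a single vertex does not prefer a degree different from $an$. Let $d_v$ be the degree of $v$ in $H_\ell$, let $\rho_d(t):=t^d-1-d(t-1)$, and let $I_a(u):=I(u)-I(a)-I'(a)(u-a)$. Define
\[
V_a(u):=\sum_\ell\beta_\ell\,a^{e_\ell}\sum_{v\in V(H_\ell)}\rho_{d_v}(u/a),\qquad
\lambda(a):=\sup_{u\in[0,1]\setminus\{a\}}\frac{V_a(u)}{I_a(u)} .
\]

\begin{theorem}\label{thm:er}
Let the ERGM be replica symmetric, with coefficients of any signs, and let $a\in U$ satisfy $\lambda(a)<1$. Let $m$ be the multiplicity of $a$ as a zero of $u-\varphi(u)$. Then
\begin{equation}\label{eq:er}
\sup_{p\in[0,1]}\Big|\dw(X^a,Z_p)-N\,\E|\bar X^a-p|\Big|\le Cn^{3/2},
\qquad\E|\bar X^a-a|^m\le\frac Cn .
\end{equation}
In particular,
\[
\dw(X^a,Z_a)\le C\big(n^{3/2}+n^{2-1/m}\big).
\]
\end{theorem}

\begin{proposition}\label{prop:ferro}
If $\beta_2,\dots,\beta_k\ge0$, then the model is replica symmetric and $\lambda(a)<1$ for every $a\in U$.
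\end{proposition}

\begin{remark}
The condition $\lambda(a)<1$ excludes only a borderline case. If $W(s,t)$ equals $u$ for $\min\{s,t\}\le\delta$ and $a$ elsewhere, then
\[
\Psi(W)-\Psi(a)=\delta\big(V_a(u)-I_a(u)\big)+O(\delta^2).
\]
So $\lambda(a)\le1$ at every constant maximiser; also $\varphi'(a)\le1$ there. Now replace $\beta$ by $t\beta+(1-t)(\frac12I'(a),0,\dots,0)$, with $0\le t<1$. This makes $a$ the unique maximiser and multiplies $\lambda(a)$ and $\varphi'(a)$ by $t$. Every replica symmetric parameter is therefore a limit of parameters at which Theorem~\ref{thm:er} applies with $m=1$.

In the edge--triangle model, $V_a(u)=3\beta_2a(u-a)^2$. Together with Proposition~\ref{prop:ferro}, this shows that the theorem covers the whole replica symmetric region of that model.
\end{remark}

At a critical point, meaning that $m\ge3$, we can combine \eqref{eq:er} with two recent preprints, which are used only here. Suppose that $\beta_{\ell,n}=\beta_\ell$, that $\beta_2,\dots,\beta_k\ge0$, that $U=\{a\}$ and that $m\ge3$. \citet[Theorem~2.3]{MZ} show that, for an explicit $\vartheta>0$,
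\begin{equation}\label{eq:mz}
\E\bar X=a-\vartheta n^{-1/m}+O(n^{-2/m}),\qquad\Var(N\bar X)=O(n^{3-1/m}).
\end{equation}
For the critical edge--triangle model, $\beta=(\frac12\log2-\frac34,\frac9{16})$, this is due to \citet[Theorem~2.1]{LSSX}, with $a=2/3$, $m=3$ and $\vartheta=(11/36)^{1/3}$. Substituting \eqref{eq:mz} into \eqref{eq:er} gives the following.

\begin{corollary}\label{cor:crit}
Under the assumptions just stated, with $p_n:=\E\bar X$,
\[
\dw(X,Z_a)\sim\frac\vartheta2\,n^{2-1/m},\qquad\dw(X,Z_{p_n})\le Cn^{3/2}.
\]
For the critical edge--triangle model, $\dw(X,Z_{2/3})=\frac12(11/36)^{1/3}n^{5/3}+O(n^{3/2})$.
\end{corollary}

We now compare these results with earlier work. \citet{RR} proved $\dw(X,Z_a)=O(n^{3/2})$ for positive $\beta_2,\dots,\beta_k$ at high temperature, and for arbitrary signs when $\frac12\sum_\ell|\beta_\ell|e_\ell(e_\ell-1)<1$. The closest later work is \citet{Win}. For positive coefficients and every phase with $m=1$, he proves $\dw(X^a,Z_a)=O(n^{3/2})$ and $\E\bar X^a=a+O(1/n)$. He also proves a matching lower bound on the distance unless every $H_\ell$ is a matching, so the term $n^{3/2}$ in Theorem~\ref{thm:er} cannot be reduced. His proof uses metastable mixing and an approximate FKG inequality, and he leaves the critical case open. Theorem~\ref{thm:er} contains his two upper bounds and extends them to negative coefficients and to critical phases. In Corollary~\ref{cor:crit}, the lower bound on $\dw(X,Z_a)$ follows from \eqref{eq:mz} alone; the upper bounds are what we add.

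For unrestricted parameters, \citet{EGb} approximate an ERGM by a mixture of near-solutions of the mean field equation, with total errors of order $n^{15/8}$. Theorem~\ref{thm:all} reduces these to $n^{3/2}$. The formula $\log\kappa_n=n^2\Psi^*+o(n^2)$ is due to \citet{CDi}, and \citet{CDe} gave a power saving. The best earlier general error that we know of is $O(n^{3/2})$, which follows from the mean field bound of \citet{Augeri} and the Gaussian width estimate of \citet{Eldan}. Theorem~\ref{thm:free} determines the worst-case order.

After a short discussion, we prove the general results in Section~\ref{sec:gen} and the ERGM results in Section~\ref{sec:ergm}.

\subsection{Discussion}

Our results separate two questions that fast mixing answers together. One is whether $X$ is close to a mixture of approximate mean field solutions, and for this weak pairwise influences are enough. The other is what those solutions look like, which depends on the model and the temperature.

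Theorem~\ref{thm:main} says little when the $b_s$ are of order one, as for lattice models and spin glasses. For ERGMs, we do not identify the maximisers of $\Psi$ when symmetry is broken, and we do not find the Erd\H{o}s--R\'enyi rate when $\lambda(a)=1$.

\section{General approximation result}\label{sec:gen}

Along with Theorem~\ref{thm:main} we prove its counterpart for the normalising constant. Write $\Ent$, $\KL$ and $\MI$ for entropy, relative entropy and mutual information, and define $F$ by \eqref{eq:F} for a general $L$.

\begin{theorem}\label{thm:ent}
In the setting of Theorem~\ref{thm:main},
\[
\max F\le\log\kappa\le\E F(Q)+\MI(X;Y)+3\|b+Rb\|_2^2 .
\]
\end{theorem}

The idea of both proofs is to treat $Y$ as a noisy observation of $X$. Observing $Y$ hardly changes the conditional law of one coordinate of $X$ given the others (Lemma~\ref{lem:post}). Yet it nearly determines all these conditional laws, because $q(X)$ is close to $q(Y)$ (Lemma~\ref{lem:field}). So given $Y$, the coordinates of $X$ are nearly independent.

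Decomposing a measure by revealing partial information is a familiar device; see \citet{Eldan}, \citet{Austin} and \citet{JKR}. The point here is the choice of observation. Lemma~\ref{lem:conc} follows the Stein's method arguments of \citet{Cha}, \citet{CDey} and \citet{CDe}, who also compare $X$ with $q(X)$. We use Lemma~\ref{lem:post} within it to avoid third derivatives of $L$.

Three elementary facts are used repeatedly. Conditioning on $X_{-s}$ gives the Stein identity
\begin{equation}\label{eq:stein}
\E[(X_s-Q_s)f(X)]=\E[Q_s(1-Q_s)\Delta_sf(X)].
\end{equation}
Changing one coordinate at a time gives
\begin{equation}\label{eq:tele}
f(y)-f(z)=\sum_s(y_s-z_s)\,\Delta_sf(y_1,\dots,y_{s-1},0,z_{s+1},\dots,z_N).
\end{equation}
Since the second derivative of $\log(1+e^t)$ is at most $1/4$,
\begin{equation}\label{eq:kl}
\KL(\pi_{q(y)}\,|\,\pi_{q(z)})\le\tfrac18\|g(y)-g(z)\|_2^2 .
\end{equation}

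\begin{lemma}\label{lem:post}
For all $x$ and $s$, the total variation distance between $\pi_{q(x^{(s,1)})}$ and $\pi_{q(x^{(s,0)})}$ is at most $b_s$. Moreover, $\tilde Q_s:=\PP(X_s=1\mid X_{-s},Y)$ satisfies $\E|\tilde Q_s-Q_s|\le b_s/2$.
\end{lemma}

\begin{proof}
Call the two measures $P_1$ and $P_0$. By \eqref{eq:kl}, $\KL(P_1|P_0)\le2b_s^2$, and Pinsker's inequality gives the first claim. Given $X_{-s}=x_{-s}$, the law of $Y$ is $P:=Q_sP_1+(1-Q_s)P_0$, and $\tilde Q_s=Q_sP_1(Y)/P(Y)$. The conditional mean of $|\tilde Q_s-Q_s|$ is therefore
\[
Q_s\sum_y|P_1(y)-P(y)|=Q_s(1-Q_s)\sum_y|P_1(y)-P_0(y)|\le b_s/2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:conc}
Let $f:\{0,1\}^N\to\RR$ be non-constant. Set $c_s:=\|\Delta_sf\|$, $D(x):=f(x)-f(q(x))$ and
\[
\mu:=\frac14\sum_s\min\Big\{2c_sb_s,\ \sum_r\|\Delta_r\Delta_sf\|R_{rs}\Big\},\qquad
\tau^2:=\frac14\sum_sc_s(c+Rc)_s .
\]
Then $D=D(X)$ satisfies, for $t\ge0$,
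\[
|\E D|\le\mu,\qquad\E D^2\le\mu(\E D^2)^{1/2}+\tau^2,\qquad
\PP(|D|>\mu+t)\le2e^{-t^2/(4\tau^2)} .
\]
In particular $(\E D^2)^{1/2}\le\mu+\tau$.
\end{lemma}

\begin{proof}
By \eqref{eq:tele}, $D(x)=\sum_s(x_s-q_s(x))f_s(x)$, where
\[
f_s(x):=\Delta_sf\big(x_1,\dots,x_{s-1},0,q_{s+1}(x),\dots,q_N(x)\big),\qquad x\in\{0,1\}^N.
\]
Clearly $|f_s|\le c_s$. The quantity $\Delta_sf_s(x)$ is the difference of the integrals of one function, bounded by $c_s$, against the two measures of Lemma~\ref{lem:post}. So $\|\Delta_sf_s\|\le2c_sb_s$. By \eqref{eq:lip} we also have $\|\Delta_sf_s\|\le\sum_r\|\Delta_r\Delta_sf\|R_{rs}$, and $\|\Delta_sD\|\le(c+Rc)_s$.

Let $x'$ be $x$ with coordinate $s$ flipped. For any function $\psi$ on $\{0,1\}^N$,
\[
\Delta_s(f_s\psi)(x)=\psi(x)\Delta_sf_s(x)+f_s(x')\Delta_s\psi(x).
\]
Applying \eqref{eq:stein} to $f_s\psi$ and summing over $s$ gives
\begin{equation}\label{eq:ibp}
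|\E[D\,\psi(X)]|\le\mu\,\E|\psi(X)|+\sum_sc_s\,\E\big[Q_s(1-Q_s)|\Delta_s\psi(X)|\big].
\end{equation}
The choices $\psi=1$ and $\psi=D$ give the first two claims.

For the third, take $\psi=e^{\theta D}$ with $\theta\in\RR$. We have $|e^u-e^v|\le\frac12|u-v|(e^u+e^v)$, and
\[
Q_s(1-Q_s)\big(\psi(X^{(s,1)})+\psi(X^{(s,0)})\big)\le\E[\psi(X)\mid X_{-s}].
\]
So by \eqref{eq:ibp}, $M(\theta):=\E e^{\theta D}$ satisfies $|M'(\theta)|\le(\mu+2\tau^2|\theta|)M(\theta)$. Hence $M(\theta)\le e^{\mu|\theta|+\tau^2\theta^2}$, and Markov's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:field}
For every $r$,
\[
\E(g_r(X)-g_r(Q))^2\le4(b+Rb)_r^2,\qquad
\E(g_r(X)-g_r(Y))^2\le4(b+Rb)_r^2+4b_r^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $g_r$ is not constant. Apply Lemma~\ref{lem:conc} to $f=g_r$, for which $c_s=4R_{rs}$ and $\mu\le2(Rb)_r$. By the Cauchy--Schwarz inequality $(R^2)_{sr}\le b_sb_r$, so
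\[
\tau^2=4b_r^2+4\sum_sR_{rs}(R^2)_{sr}\le4b_r(b+Rb)_r .
\]
The larger root of $t^2=2(Rb)_r\,t+4b_r(b+Rb)_r$ is $2(b+Rb)_r$, which proves the first bound. Given $X$, the variable $g_r(Y)$ has mean $g_r(Q)$. By the Efron--Stein inequality its conditional variance is at most $\frac14\sum_sc_s^2=4b_r^2$. This gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $\sigma$ is $\frac14$-Lipschitz, Lemma~\ref{lem:field} gives \eqref{eq:fixed}, and also
\begin{equation}\label{eq:qy}
\E|Q_s-q_s(Y)|\le\tfrac12\big((b+Rb)_s^2+b_s^2\big)^{1/2}\le\tfrac12(\sqrt2\,b+Rb)_s .
\end{equation}
Expand $h(X)-h(q(Y))$ by \eqref{eq:tele}. The factor multiplying $X_s-q_s(Y)$ is a function of $(X_{-s},Y)$, so inside the expectation we may replace $X_s$ by $\tilde Q_s$. Thus
\[
|\E h(X)-\E h(q(Y))|\le\sum_s\|\Delta_sh\|\,\E|\tilde Q_s-q_s(Y)| .
\]
Moreover $\E h(Y)=\E h(Q)$, and $|h(Q)-h(q(Y))|\le\sum_s\|\Delta_sh\|\,|Q_s-q_s(Y)|$. Therefore
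\[
|\E h(X)-\E h(Y)|\le\sum_s\|\Delta_sh\|\Big(\E|\tilde Q_s-Q_s|+2\,\E|Q_s-q_s(Y)|\Big).
\]
Now use Lemma~\ref{lem:post}, \eqref{eq:qy} and $\frac12+\sqrt2<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ent}]
The Gibbs variational principle states that $\log\kappa\ge\E L(X')+\Ent(X')$ for every random $X'\in\{0,1\}^N$, with equality for $X$. This gives the lower bound, and also
\[
\log\kappa=\E L(X)+\MI(X;Y)+\Ent(X\mid Y).
\]
Lemma~\ref{lem:conc} with $f=L$ gives $\E L(X)\le\E L(Q)+\|b\|_2^2$.

Next, $\Ent(X\mid Y)\le-\E\log\pi_{q(Y)}(X)$. The function $x\mapsto\log\pi_{q(Y)}(x)$ is affine with gradient $g(Y)$, so
\[
-\log\pi_{q(Y)}(X)=\Ent(\pi_Q)+\KL(\pi_Q\,|\,\pi_{q(Y)})-\langle g(Y),X-Q\rangle .
\]
By \eqref{eq:kl} and Lemma~\ref{lem:field}, the second term has mean at most $\frac12\|b+Rb\|_2^2+\frac12\|b\|_2^2$. Conditioning on $X$ and then using \eqref{eq:stein} and \eqref{eq:lip},
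\[
|\E\langle g(Y),X-Q\rangle|=\Big|\sum_s\E[(X_s-Q_s)\,g_s(q(X))]\Big|\le\frac14\sum_{s,r}4R_{sr}R_{rs}=\|b\|_2^2 .
\]
The errors add up to $\frac52\|b\|_2^2+\frac12\|b+Rb\|_2^2\le3\|b+Rb\|_2^2$.
\end{proof}

\section{Proof of ERGM results}\label{sec:ergm}

Let $\nu_\ell:=\sum_vd_v(d_v-1)$ and $\nu'_\ell:=e_\ell(e_\ell-1)-\nu_\ell$. These are the numbers of ordered pairs of distinct edges of $H_\ell$ that are adjacent and disjoint, respectively. For distinct edges $r,s$ of the complete graph, $\Delta_r\Delta_s\inj(H_\ell,y)$ is a sum of monomials of degree $e_\ell-2$ in $y$, one for each injection using both $r$ and $s$. In falling factorial notation, their number is
\begin{equation}\label{eq:count}
\nu_\ell\,(n-3)_{v_\ell-3}\ \text{ if $r,s$ are adjacent},\qquad
4\nu'_\ell\,(n-4)_{v_\ell-4}\ \text{ if $r,s$ are disjoint}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By \eqref{eq:count}, $R_{rs}\le(4n)^{-1}\sum_\ell|\beta_{\ell,n}|\nu_\ell$ for adjacent edges. For disjoint edges, which exist only if $n\ge4$, $R_{rs}\le n^{-2}\sum_\ell|\beta_{\ell,n}|\nu'_\ell$. An edge is adjacent to at most $2n$ others and disjoint from at most $n^2/2$. So the entries of $R$ are at most $\gamma/(2n)$ and its row sums are at most $\gamma$. Hence
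\begin{equation}\label{eq:b}
b_s\le\gamma/\sqrt{2n},\qquad(Rb)_s\le\gamma^2/\sqrt{2n},
\end{equation}
and Theorem~\ref{thm:main} gives the result.
\end{proof}

Let $B_{rs}$ be $1/n$ for adjacent edges, $1/n^2$ for disjoint edges, and $0$ for $r=s$. The row sums of $B$, and hence its operator norm, are at most $3$. The same counting gives
\begin{equation}\label{eq:der}
\|g_s\|\le C,\qquad\|\Delta_rg_s\|\le CB_{rs},\qquad
|\Delta_rg_s(y)-\Delta_rg_s(z)|\le CB_{rs}\|y-z\|_\infty .
\end{equation}

To use Theorem~\ref{thm:ent} we must bound $\MI(X;Y)$. The next lemma shows that a near-solution of the mean field equation is determined by $O(n)$ numbers. Its first step is in the spirit of \citet{LS}, and its second resembles the determining nodes argument of \citet{FT}.

\begin{lemma}\label{lem:cover}
Let $1/n\le\delta=\delta_n\to0$. The set $S:=\{y\in[0,1]^N:\|y-q(y)\|_\infty\le\delta\}$ can be partitioned into at most $e^{Cn\log n}$ classes, each of $\ell^\infty$-diameter at most $C\delta$.
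\end{lemma}

\begin{proof}
Regard $y$ as a symmetric matrix with zero diagonal. For all $i,j\in[n]$, put
\begin{equation}\label{eq:G}
G_{ij}(y):=\sum_\ell\beta_\ell\sum_{(u,v)}\E_\omega\prod_{ww'\in E(H_\ell)\setminus\{uv\}}y_{\omega(w)\omega(w')} .
\end{equation}
Here $(u,v)$ runs over ordered pairs of adjacent vertices of $H_\ell$, $\omega(u)=i$, $\omega(v)=j$, and the other values of $\omega$ are independent and uniform on $[n]$. The matrix $G(y)$ is symmetric with bounded entries, and $g_{ij}(y)=G_{ij}(y)+O(1/n)$ for $i\ne j$. Thus
\begin{equation}\label{eq:yG}
|y_{ij}-\sigma(G_{ij}(y))|\le C\delta,\qquad y\in S,\ i\ne j .
\end{equation}

\emph{Step 1.} We claim that for each $\varepsilon>0$ there is a $K$ such that, for large $n$, every $y\in S$ admits a map $i\mapsto i^*$ of $[n]$ into itself which takes at most $K$ values and satisfies
\begin{equation}\label{eq:rows}
\frac1n\sum_j|y_{ij}-y_{i^*j}|\le\varepsilon\qquad\text{for all }i.
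\end{equation}
Each expectation in \eqref{eq:G} has the form $\E_\omega[\alpha_i(\omega)\zeta_j(\omega)]$, where $\alpha_i$ collects the edges at $u$ and $\zeta_j$ the remaining edges. Both are functions of the random values of $\omega$, bounded by $1$. Consider the operator $\alpha\mapsto(\E_\omega[\alpha\zeta_j])_{j\in[n]}$ between the $L^2$ spaces of the uniform probability measures. Its Hilbert--Schmidt norm is at most $1$, so for $0<\eta<1$ at most $\eta^{-2}$ of its singular values exceed $\eta$. The image of the unit ball is therefore covered by $(3/\eta)^{1/\eta^2}$ balls of radius $2\eta$.

For each of the finitely many terms of \eqref{eq:G}, assign $i$ to a ball containing the image of $\alpha_i$. Group together the vertices with the same assignments, and let $i^*$ be a representative of the group of $i$. By \eqref{eq:yG}, the left side of \eqref{eq:rows} is at most $C(\eta+\delta)$. Taking $\eta$ small proves the claim.

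\emph{Step 2.} Suppose that $y,z\in S$ satisfy \eqref{eq:rows} with the same map, and let $D:=G(y)-G(z)$. Replace $y$ by $z$ one edge at a time in \eqref{eq:G}. This writes $D$ as a fixed linear combination of terms $T_{ij}$ in which one edge carries $y-z$ and every other edge carries $y$ or $z$.

The distinguished edge is not $uv$, so it misses $u$ or $v$. If it misses $v$, then $j$ enters $T_{ij}$ only through factors $y_{j\omega(w)}$ or $z_{j\omega(w)}$ with $\omega(w)$ uniform. By \eqref{eq:rows}, $|T_{ij}-T_{ij^*}|\le e_\ell\,\varepsilon\|y-z\|_\infty$ for all $i,j$. If it misses $u$, the same bound holds for $|T_{ij}-T_{i^*j}|$. Either bound controls the double difference, and so
\begin{equation}\label{eq:dd}
|D_{ij}-D_{ij^*}-D_{i^*j}+D_{i^*j^*}|\le C_1\varepsilon\|y-z\|_\infty ,
\end{equation}
where $C_1>0$ does not depend on $\varepsilon$.

\emph{Step 3.} Fix $\varepsilon=1/C_1$, and choose a map as in Step 1 for each $y\in S$. Classify $y$ by this map and by the integers $\lfloor G_{ij}(y)/\delta\rfloor$, for $i\in[n]$ and $j$ in the range of the map. There are at most $n^KK^n(C/\delta)^{Kn}\le e^{Cn\log n}$ classes. If $y$ and $z$ are in the same class, then \eqref{eq:dd} and the symmetry of $D$ give $|D_{ij}|\le3\delta+\|y-z\|_\infty$. By \eqref{eq:yG}, $\|y-z\|_\infty\le C\delta+\frac14\|y-z\|_\infty$, and the lemma follows.
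\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Let $W_y$ be the step graphon of $y$, with any values on the diagonal blocks. Then, uniformly in $y$,
\begin{equation}\label{eq:FPsi}
F(y)=n^2\Psi(W_y)+O(n).
\end{equation}
Conversely, given a graphon $W$, let $y_{ij}=W(t_i,t_j)$ with $t_1,\dots,t_n$ independent and uniform on $[0,1]$. Then $\E F(y)=n^2\Psi(W)+O(n)$. So $\max F=n^2\Psi^*+O(n)$. By \eqref{eq:b}, $\|b+Rb\|_2^2\le Cn$. In view of Theorem~\ref{thm:ent}, the first two assertions follow once we show that $\MI(X;Y)\le Cn\log n$.

For $f=g_s$, the quantities $\mu$ and $\tau$ of Lemma~\ref{lem:conc} are $O(n^{-1/2})$. Take $\delta$ to be a large multiple of $\sqrt{\log n/n}$. A union bound then gives $\PP(Q\notin S)\le n^{-2}$. From each class of Lemma~\ref{lem:cover} that contains a possible value of $Q$, pick one such value, and call these $z^1,\dots,z^M$. Let $\hat Q$ be the one in the class of $Q$, or $z^1$ if $Q\notin S$. By \eqref{eq:der}, all coordinates of $Q$ and $\hat Q$ are bounded away from $0$ and $1$. With $\bar\pi:=M^{-1}\sum_j\pi_{z^j}$,
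\begin{align*}
\MI(X;Y)\le\E\KL(\pi_Q\,|\,\bar\pi)&\le\log M+\E\KL(\pi_Q\,|\,\pi_{\hat Q})\\
&\le\log M+C\,\E\|Q-\hat Q\|_2^2\le Cn\log n .
\end{align*}

It remains to give the example. For a graphon $W$, let $f(s):=\int W(s,t)\,dt-\frac12$ and $(Wf)(s):=\int W(s,t)f(t)\,dt$, and set
\[
T(W):=2\int f^2-4\int(Wf-f^2)^2 .
\]
Expanding shows that $T-\frac14$ is a linear combination of densities of trees, and we take the corresponding ERGM. Since $\int(Wf-f^2)=\frac12\int f$,
\[
T(W)\le2\int f^2-\Big(\int f\Big)^2\le\iint(W-\tfrac12)^2\le\frac12\iint\big(I(W)+\log2\big).
\]
The middle inequality holds because $f(s)+f(t)-\int f$ is an orthogonal projection of $W-\frac12$, and the last is Pinsker's inequality. Hence $\Psi^*=\Psi(\frac12)$.

Let $u_1,\dots,u_n$ be independent and uniform on $[-n^{-1/4},n^{-1/4}]$. Put $y_{ij}:=\frac12+u_i+u_j$, and given $u$ let $X'\sim\pi_y$. By the Gibbs variational principle,
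\[
\log\kappa_n\ge\E L(X')+\Ent(X')=\E F(y)+\MI(u;X').
\]
View $u$ as a step function, and take $W_y(s,t)=\frac12+u(s)+u(t)$. Then $f=u+\bar u$ and $Wf-f^2=\bar u+O(n^{-1/2})$, while
\[
\frac12\iint\big(I(W_y)+\log2\big)=2\int u^2+2\bar u^2+O(1/n).
\]
So $\Psi(W_y)\ge\Psi^*-C(\bar u^2+1/n)$, and \eqref{eq:FPsi} gives $\E F(y)\ge n^2\Psi^*-Cn$.

Finally, $(n-1)^{-1}\sum_{j\ne i}X'_{ij}-\frac12$ estimates $u_i$ with mean square error at most $C/n$. Differential entropy is subadditive, and the normal law maximises it for a given second moment. Therefore
\[
\MI(u;X')\ge n\log(2n^{-1/4})-\frac n2\log\frac{2\pi eC}n\ge\frac14n\log n-Cn.\qedhere
\]
\end{proof}

For the next three lemmas we assume the hypotheses of Theorem~\ref{thm:er}, and fix $\lambda$ with $\max\{\lambda(a),0\}<\lambda<1$. Put $Q^a:=q(X^a)$ and $\bar g:=N^{-1}\sum_sg_s$, and given $X^a$ let $Y^a\sim\pi_{Q^a}$. We first transfer the results of Section~\ref{sec:gen} to the phase $X^a$.

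\begin{lemma}\label{lem:phase}
For each fixed $\eta>0$, $\PP(X^a\notin\cE_\eta)\le Ce^{-cn^2}$. Moreover,
\begin{gather*}
\dw(X^a,Y^a)\le Cn^{3/2},\qquad\E\|g(X^a)-g(Q^a)\|_2^2\le Cn,\\
\E|\bar g(X^a)-\bar g(Q^a)|+\E|\bar X^a-\bar Q^a|\le C/n .
\end{gather*}
\end{lemma}

\begin{proof}
We may assume that $4\eta<\eta_0$. \citet[Theorem~3.2]{CDi} show that, for each $\eta>0$, the probability that $X$ is at cut distance at least $\eta$ from all maximisers of $\Psi$ is at most $Ce^{-cn^2}$. Their Hamiltonian differs from $L$ by $O(n)$ uniformly, which does not affect this statement.

Under the law $\pi$ of $Z_a$, with probability tending to one, $x\in\cE_\eta$ and $L(x)-\log\pi(x)=n^2\Psi^*+o(n^2)$. Together with \eqref{eq:free}, this gives $\PP(X\in\cE_\eta)\ge e^{-o(n^2)}$. The first claim follows from these two bounds.

Let $\chi:[0,1]\to[0,1]$ be smooth, equal to $0$ within distance $2\eta$ of $a$ and to $1$ beyond distance $3\eta$. Let $X'$ have Hamiltonian $L(x)-n^2\chi(\bar x)$, and let $q'$ and $R'$ be the associated map and matrix. The same two bounds show that $\PP(X'\notin\cE_\eta)\le Ce^{-cn^2}$, because graphs within cut distance $\eta$ of the other maximisers are penalised by $e^{-n^2}$. Conditionally on $\cE_\eta$, the vectors $X'$ and $X^a$ have the same law, and $q'=q$ on $\cE_\eta$. So $(X',q'(X'))$ and $(X^a,Q^a)$ can be coupled to agree with probability at least $1-Ce^{-cn^2}$. It suffices to prove the remaining bounds for the former pair.

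Second differences of $n^2\chi(\bar x)$ are $O(n^{-2})$, so $R'_{rs}\le CB_{rs}$, and Theorem~\ref{thm:main} bounds the Wasserstein distance. Now apply Lemma~\ref{lem:conc} to $X'$. For $f=g_s$ we have $\mu+\tau\le Cn^{-1/2}$. For $f=\bar g$ and for $f(x)=\bar x$ we have
\begin{equation}\label{eq:gbar}
\|\Delta_sf\|\le C/N,\qquad\|\Delta_r\Delta_sf\|\le CB_{rs}/N .
\end{equation}
Indeed, $N\bar g$ arises from $L$ by replacing each monomial by the $e_\ell$ monomials with one factor deleted, so the counting behind \eqref{eq:der} applies to it. Hence $\tau^2\le C/N$ and $\mu\le CN^{-1}\sum_{r,s}B_{rs}^2\le C/n$.
\end{proof}

The next lemma upgrades closeness in cut norm to closeness of every coordinate of $Q^a$. It conditions on the graph outside one vertex. Arguments of this kind were used for nonnegative coefficients by \citet{BNN} and, at critical points, by \citet{MZ}, whose gap for the row potential plays the role of our condition $\lambda(a)<1$.

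\begin{lemma}\label{lem:local}
For each fixed $\varepsilon>0$, $\PP(\|Q^a-a\one\|_\infty>\varepsilon)\le Ce^{-cn}$.
\end{lemma}

\begin{proof}
We use the counting lemma with vertex weights. For a simple graph $H$, a graphon $W$ and functions $w_v:[0,1]\to[0,1]$, replacing $W$ by $a$ one edge at a time gives
\begin{equation}\label{eq:cl}
\Big|\int\prod_vw_v(t_v)\prod_{uv\in E(H)}W(t_u,t_v)\,dt-a^{|E(H)|}\prod_v\int w_v\Big|\le|E(H)|\,\|W-a\|_\square .
\end{equation}

Fix a vertex $i$ and a small $\eta<\eta_0/2$. Write $x=(z,x')$, where $z\in\{0,1\}^{n-1}$ lists the edges at $i$. Call $x'$ good if $(z,x')\in\cE_\eta$ for some $z$; then $(z,x')\in\cE_{2\eta}$ for all $z$. For good $x'$, applying \eqref{eq:cl} to the graphs $H_\ell-v$ gives, uniformly in $z$,
\[
L(z,x')-L(0,x')=n\sum_\ell\beta_\ell\sum_{v\in V(H_\ell)}a^{e_\ell-d_v}\bar z^{\,d_v}+O(\eta n+1).
\]
The double sum is $V_a(\bar z)$ plus an affine function of $\bar z$ with slope $2\Phi(a)=I'(a)$. Let $P$ be the law of $n-1$ independent Bernoulli$(a)$ variables. Under the law of $X$, the conditional density of $z$ given $x'$ with respect to $P$ is thus proportional to $\exp\{nV_a(\bar z)+O(\eta n+1)\}$.

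Since $|V_a(u)|\le C(u-a)^2$, Jensen's inequality gives $\int e^{nV_a(\bar z)}dP\ge c$. Since $P(\bar z=u)\le e^{-(n-1)I_a(u)}$, we have $\int e^{nI_a(\bar z)}dP\le Cn$. Using $V_a\le\lambda I_a$ and H\"older's inequality, we obtain for every set $A$ and every good $x'$
\begin{equation}\label{eq:holder}
\PP(z\in A\mid x')\le Cn\,e^{C_2\eta n}P(A)^{1-\lambda},
\end{equation}
where $C_2$ does not depend on $\eta$.

Let $\Pi_iy$ denote $y$ with all coordinates at vertex $i$ replaced by $a$. Suppose that $\|\Delta_sf\|\le C/n$ for all $s$. Then $f(\Pi_ix)$ is the $P$-mean of $f(\cdot,x')$. By McDiarmid's inequality, a deviation from it of more than $\varepsilon$ has $P$-probability at most $2e^{-c\varepsilon^2n}$. If $\eta$ is small enough in terms of $\varepsilon$, then summing \eqref{eq:holder} over good $x'$ gives
\[
\PP\big(X\in\cE_\eta,\ |f(X)-f(\Pi_iX)|>\varepsilon\big)\le Ce^{-cn}\,\PP(X\in\cE_{2\eta}).
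\]
Dividing by $\PP(X\in\cE_{\eta_0})$ and using Lemma~\ref{lem:phase}, we get $\PP(|f(X^a)-f(\Pi_iX^a)|>\varepsilon)\le Ce^{-cn}$.

Apply this to $g_{ij}$ at vertex $i$, and to $g_{ij}\circ\Pi_i$ at vertex $j$. By \eqref{eq:cl}, we have $g_{ij}(\Pi_i\Pi_jx)=2\Phi(a)+O(\eta+1/n)$ for $x\in\cE_\eta$. So, for small $\eta$, $|g_{ij}(X^a)-2\Phi(a)|\le3\varepsilon$ outside an event of probability $Ce^{-cn}$. As $\sigma(2\Phi(a))=a$, a union bound over $ij$ finishes the proof.
\end{proof}

Near $a\one$, the mean field equation is stable in all directions orthogonal to $\one$, even at a critical point.

\begin{lemma}\label{lem:stable}
There is an $\varepsilon>0$ such that every $y\in[0,1]^N$ with $\|y-a\one\|_\infty\le\varepsilon$ satisfies $\|y-\bar y\one\|_2\le C\|y-q(y)\|_2$.
\end{lemma}

\begin{proof}
Let $w:=y-\bar y\one$, and let $J$ be the average of the Jacobian of $q$ over the segment from $\bar y\one$ to $y$. By symmetry $q(\bar y\one)$ is a multiple of $\one$, so
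\[
\langle w,y-q(y)\rangle=\|w\|_2^2-\langle w,Jw\rangle .
\]
By \eqref{eq:count} and \eqref{eq:der}, up to errors $O((\varepsilon+1/n)B_{rs})$, the entry $J_{rs}$ is $\alpha/n$ for adjacent edges, $\alpha'/n^2$ for disjoint edges and $0$ for $r=s$. Here $\alpha'$ is a constant, and
\[
\alpha=a(1-a)\sum_\ell\beta_\ell\nu_\ell a^{e_\ell-2}=\lim_{u\to a}\frac{V_a(u)}{I_a(u)}<\lambda .
\]
Let $M$ be the vertex--edge incidence matrix of the complete graph. Since $w\perp\one$, the sums of $w_rw_s$ over ordered adjacent and disjoint pairs are $\|Mw\|_2^2-2\|w\|_2^2$ and $\|w\|_2^2-\|Mw\|_2^2$. The top eigenvector of $M^\top M$ is $\one$, and its other eigenvalues are at most $n-2$, because $MM^\top=(n-2)\mathrm{Id}+\one\one^\top$. So $\|Mw\|_2^2\le(n-2)\|w\|_2^2$. Therefore
\[
\langle w,Jw\rangle\le(\lambda+C\varepsilon+C/n)\|w\|_2^2 .
\]
For small $\varepsilon$, the result follows from the Cauchy--Schwarz inequality.
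\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:er}]
We drop the superscript $a$ and put $w:=Q-\bar Q\one$. Since $\|Q-q(Q)\|_2\le\frac14\|g(X)-g(Q)\|_2$, Lemmas~\ref{lem:phase}--\ref{lem:stable} give
\begin{equation}\label{eq:w}
\E\|w\|_2^2\le Cn .
\end{equation}
Coupling edge by edge,
\[
\dw(Y,Z_p)\le\E\|Q-p\one\|_1\le N\,\E|\bar Q-p|+\sqrt N\,\E\|w\|_2 .
\]
With Lemma~\ref{lem:phase}, this shows that $\dw(X,Z_p)\le N\E|\bar X-p|+Cn^{3/2}$. The test function $h(x)=N|\bar x-p|$ gives $\dw(X,Z_p)\ge N\E|\bar X-p|-\sqrt N$. This proves the first part of \eqref{eq:er}.

For the second part, let $\xi$ be the common value of the $g_s(\bar Q\one)$, so that $\sigma(\xi)=\varphi(\bar Q)+O(1/n)$. Expanding $Q_s=\sigma(g_s(X))$ around $\xi$ and averaging over $s$ gives
\[
|\bar Q-\sigma(\xi)|\le|\bar g(X)-\xi|+\frac CN\|g(X)-\xi\one\|_2^2 .
\]
By symmetry, the gradient of $\bar g$ at $\bar Q\one$ is orthogonal to $w$, so \eqref{eq:gbar} gives $|\bar g(Q)-\xi|\le C\|w\|_2^2/N$. By \eqref{eq:der}, $\|g(Q)-\xi\one\|_2\le C\|w\|_2$. Lemma~\ref{lem:phase} and \eqref{eq:w} now show that $\E|\bar Q-\varphi(\bar Q)|\le C/n$, and hence that $\E|\bar X-\varphi(\bar X)|\le C/n$.

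In a neighbourhood of $a$ we have $|u-a|^m\le C|u-\varphi(u)|$, and $\bar X$ lies outside this neighbourhood with probability at most $Ce^{-cn^2}$. This completes the proof of \eqref{eq:er}. The last assertion of the theorem follows on taking $p=a$ and using Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ferro}]
That all maximisers are constant when $\beta_2,\dots,\beta_k\ge0$ is \citet[Theorem~4.1]{CDi}. For $a\in U$, the inequality $\Psi(u)\le\Psi(a)$ reads
\begin{equation}\label{eq:max}
2\sum_{\ell\ge2}\beta_\ell\,a^{e_\ell}\rho_{e_\ell}(u/a)\le I_a(u),\qquad u\in[0,1].
\end{equation}
We have $\rho_d(t)=(t-1)^2\sum_{i\ge1}(d-i)_+\,t^{i-1}$. Consider a simple graph with $e\ge2$ edges, and let $1\le i<e$. Then $(d_v-i)_+\le(d_v/e)(e-i)$ for every vertex $v$. The inequality is strict if $0<d_v<e$, and such a vertex exists. Since $\sum_vd_v=2e$, it follows that $\sum_v(d_v-i)_+<2(e-i)$.

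Comparing coefficients, there is a $\theta\in(0,1)$ such that $\sum_{v\in V(H_\ell)}\rho_{d_v}(t)\le2\theta\rho_{e_\ell}(t)$ for all $t\ge0$ and $\ell\ge2$. The term $\ell=1$ does not contribute to $V_a$, as $\rho_1=0$. So \eqref{eq:max} gives $V_a\le\theta I_a$, that is, $\lambda(a)\le\theta<1$.
\end{proof}

\end{document}
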